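\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Rigorous Validation of Globally Optimal\\ Stochastic Transition Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Validated computations can prove that a chain of heteroclinic orbits lies near a numerical transition path. Such a chain need not minimize the Freidlin--Wentzell action, even locally. We give a validation procedure for the global minimization problem itself. It applies to locally Lipschitz drifts, gradient or not, in any dimension, and encloses the minimal action and all minimizers by finitely many strict inequalities. It reaches any accuracy under a mild condition on the recurrent dynamics. Without that condition, its lower bounds are still the best that interval values of the drift can give. For gradient systems we also validate that a given chain is exactly the unique minimizer. As an application, we prove that the M\"uller--Brown path validated by Breden and Kuehn is the unique global minimizer of the action.
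\end{abstract}

\begin{center}\small
\textbf{Keywords:} rigorous numerics, large deviations, minimum action path, quasipotential, Hamilton--Jacobi subsolution, M\"uller--Brown potential.
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Validating most probable paths: general strategy}

A dynamical system driven by weak noise occasionally moves from one stable state to another. Large deviation theory describes the likeliest route as the minimizer of an action functional. Breden and Kuehn~\cite{BK} brought a posteriori validation to this problem. For a gradient system, rewritten in polynomial form, their main theorem turns a numerical orbit into a true connection from a saddle to a minimum. With it they proved that the outer minima of the M\"uller--Brown potential are joined by a chain of four heteroclinic orbits, through two saddles and an intermediate minimum.

To conclude that such a chain is the most probable path, one still has to compare it with all other paths. This cannot be done by comparing saddle heights alone. A competitor need not consist of gradient lines, and it may save action by cutting the corner at an intermediate minimum.

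Here we validate the minimizing property. A numerical path gives an upper bound on the minimal action. Two functions, each described by a polynomial and a list of intervals, give lower bounds for all paths through a given point. Comparing these bounds traps every minimizer in a tube. A local argument then identifies the minimizer inside the tube.

\subsection{Validating most probable paths: earlier work}

The validation of connecting orbits now covers general polynomial vector fields~\cite{BS} and non-polynomial examples~\cite{MM}. The stability of chains of gradient lines is studied in~\cite{VL,LCO}. These results concern orbits near a given one, and do not compare the actions of distant paths.

Lower bounds from Hamilton--Jacobi subsolutions are classical in optimal control~\cite{Vin,PHL}. Nearly optimal auxiliary functions also locate extremal trajectories~\cite{TGD,FG}, although for infinite time horizons their bounds need not be sharp~\cite{FG}. The closest work for our problem is~\cite{BWS}. There the quasipotential of a polynomial system is bounded from below by a polynomial subsolution and from above by a trial path. The bounds are tight when the polynomial solves the Hamilton--Jacobi equation exactly. Recently, Stavriianov~\cite{Sta} combined a validated subsolution with a local field of extremals to prove uniqueness of the figure-eight minimizer in the three-body problem. We use the same division into a global and a local step. In our problem, however, the duration is free, and no subsolution can be strict at an equilibrium or along a whole periodic orbit.

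To treat the recurrent dynamics we borrow Sard-type arguments from the work of Mather and of Fathi, Figalli and Rifford on the quotient Aubry set; see~\cite{FFR}, and~\cite{Ber} for the link with stability under perturbation.

\subsection{Main contributions and outline}

We prove the following.
\begin{itemize}
\item A finite certificate encloses the minimal action and all global minimizers (Theorem~\ref{th:valid}). It needs no gradient structure, polynomial reformulation or hyperbolicity. Non-gradient drifts and the removal of the polynomial reformulation are two of the extensions proposed in~\cite[Section~6.2]{BK}.
\item If escaping to infinity costs more than the transition, certificates of any accuracy exist for all smooth gradient systems, all planar systems, all $C^2$ systems in $\R^3$, and all systems with countably many recurrent Freidlin--Wentzell classes (Theorem~\ref{th:complete}). For an arbitrary drift we determine exactly which lower bounds can be certified (Theorem~\ref{th:optimal}).
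\item For a gradient chain that is generic at its intermediate minima, one sign at each of them decides local minimality. If the chain is the unique global minimizer, a finite computation proves this (Theorem~\ref{th:chain}).
\item The M\"uller--Brown chain of~\cite{BK} is the unique global minimizer (Theorem~\ref{th:MB}). Given the results of~\cite{BK}, the proof uses only explicit elementary estimates.
\end{itemize}
Section~\ref{sec:back} fixes the setting. Section~\ref{sec:steps} describes the certificates, and Section~\ref{sec:complete} proves that they exist. Section~\ref{sec:chain} treats exact minimality. Section~\ref{sec:concl} contains the M\"uller--Brown result and discusses what is left open.

\section{Background}\label{sec:back}

\subsection{Large deviations and minimum action paths}

Consider $\mathrm dX=f(X)\dd t+\varepsilon\dd W$ in $\R^n$, with $f$ locally Lipschitz, and let $\Phi_t$ be the flow of $f$. A \emph{path} is an $H^1$ map from a compact interval to $\R^n$. The action and the quasipotential~\cite{FW} are
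\[
S(\phi)=\frac12\int|\phi'-f(\phi)|^2\dd t,\qquad
U(x,y)=\inf\{S(\phi):\phi\text{ goes from }x\text{ to }y\}.
\]
The function $U$ satisfies the triangle inequality. If a curve $\gamma$ of length $\ell$ joins $x$ to $y$, then following it at speed $\max_\gamma|f|$ gives
\begin{equation}\label{eq:length}
U(x,y)\le 2\ell\max_\gamma|f|.
\end{equation}
In particular $U$ is locally Lipschitz.

Fix two points $a,b$. The infimum $U(a,b)$ is usually not attained in finite time. We therefore define a \emph{minimum action path} (MAP) as a Hausdorff limit of the images of a minimizing sequence. Every MAP lies in
\[
\cT=\{x:U(a,x)+U(x,b)=U(a,b)\}.
\]
The natural confinement assumption is
\begin{itemize}
\item[(A1)] the set $\{x:U(a,x)\le U(a,b)\}$ is bounded.
\end{itemize}
Under (A1), minimizing sequences eventually cannot reach a large sphere. Hence MAPs exist, they are compact and connected, and their union is $\cT$. If $\cT$ is a simple arc from $a$ to $b$, it is the only MAP.

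Let $H(x,p)=\langle f(x),p\rangle+\frac12|p|^2$. For every $p\in\R^n$,
\begin{equation}\label{eq:fenchel}
\tfrac12|\phi'-f(\phi)|^2=\langle p,\phi'\rangle-H(\phi,p)+\tfrac12|\phi'-f(\phi)-p|^2 .
\end{equation}
Write $[g]_\phi$ for the value of $g$ at the end of $\phi$ minus its value at the start. If $f=-\nabla V$ and $\check\phi$ is the reversed path, then
\begin{equation}\label{eq:reverse}
S(\phi)=2[V]_\phi+S(\check\phi).
\end{equation}

\subsection{Subsolutions and two Sard-type lemmas}

We call $v:\R^n\to\R$ a \emph{subsolution} if $v(y)-v(x)\le U(x,y)$ for all $x,y$. Constants, $U(a,\cdot)$ and $-U(\cdot,b)$ are subsolutions, and so are the maximum and the minimum of two subsolutions. A subsolution is locally Lipschitz and does not increase along orbits of $f$. Testing it on a short segment with velocity $f+\nabla v$ shows that $H(x,\nabla v(x))\le0$ wherever $v$ is differentiable.

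We use two published lemmas; see~\cite[Section~2.4 and Appendix~A]{FFR}.

\begin{lemma}[Ferry]\label{lem:ferry}
Let $Z\subset\R^d$, $\alpha\ge d$ and $\alpha>1$. If $v:Z\to\R$ satisfies $|v(x)-v(y)|\le M|x-y|^\alpha$ on $Z$, then $v(Z)$ has Lebesgue measure zero.
\end{lemma}

\begin{lemma}[Morse]\label{lem:morse}
Let $Z\subset\R^n$ and $r\in\mathbb N$. Then $Z$ is a countable union of sets $Z_i$, each lying in a $C^1$ embedded compact disc $B_i$, with the following property. For every $C^r$ function $g$ vanishing on $Z$ there are constants $M_i$ such that $|g(y)|\le M_i|x-y|^r$ for $x\in Z_i$ and $y\in B_i$.
\end{lemma}

\section{The main steps}\label{sec:steps}

The procedure has three steps.
\begin{itemize}
\item[(I)] Bound the action of a numerical path from above.
\item[(II)] Validate two barrier functions, and use them to enclose all MAPs.
\item[(III)] Identify the minimizer inside the enclosure.
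\end{itemize}
Step (I) is a validated quadrature. We now describe step (II). Step (III) is the subject of Section~\ref{sec:chain}.

\subsection{Barrier functions}

Interval arithmetic can check strict inequalities, but $H(x,p)<0$ is impossible where $f(x)=0$. We therefore ask for strictness only on selected level sets, and count only those levels.

\begin{definition}
Let $\cD$ be a compact box, $u$ a polynomial and $J$ a finite union of compact intervals, all with rational data. Assume that
\begin{equation}\label{eq:barrier}
H(x,\nabla u(x))<0\qquad\text{for all }x\in\cD\text{ with }u(x)\in J.
\end{equation}
Let $\theta_J(r)$ be the length of $J\cap(-\infty,r]$. We call $w=\theta_J\circ u$ a \emph{barrier function} on $\cD$.
\end{definition}

\begin{lemma}\label{lem:barrier}
If $w$ is a barrier function on $\cD$, then $S(\phi)\ge[w]_\phi$ for every path $\phi$ in $\cD$.
\end{lemma}
\begin{proof}
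Almost everywhere $(w\circ\phi)'=\langle p,\phi'\rangle$, where $p=\mathbf 1_J(u(\phi))\nabla u(\phi)$. Since $H(\phi,p)\le0$, the claim follows by integrating~\eqref{eq:fenchel}.
\end{proof}

\subsection{Enclosing all minimizers}

Let $O\subset\R^n$ be open. A \emph{certificate for $O$} consists of a box $\cD$ with $a,b$ in its interior, a piecewise affine path $\bar\phi$ from $a$ to $b$, a number $\bar S$, and barrier functions $w_\pm$ on $\cD$, such that
\begin{subequations}\label{eq:cert}
\begin{align}
S(\bar\phi)&<\bar S,\label{eq:c1}\\
w_+(x)-w_+(a)&>\bar S\qquad\text{for }x\in\partial\cD,\label{eq:c2}\\
w_+(x)-w_+(a)+w_-(b)-w_-(x)&>\bar S\qquad\text{for }x\in\cD\setminus O.\label{eq:c3}
\end{align}
\end{subequations}
Its \emph{gap} is $\bar S-w_+(b)+w_+(a)$.

\begin{theorem}\label{th:valid}
Let $f$ be locally Lipschitz, and suppose there is a certificate for $O$. Then
\[
w_+(b)-w_+(a)\le U(a,b)<\bar S,
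\]
and every path from $a$ to $b$ with action at most $\bar S$ stays in $O\cap\cD$. In particular a MAP exists, and $\cT\subset O$.
\end{theorem}
\begin{proof}
The upper bound is~\eqref{eq:c1}. Consider a path from $a$ with action at most $\bar S$. By Lemma~\ref{lem:barrier} and~\eqref{eq:c2} it cannot reach $\partial\cD$, so (A1) holds. If the path ends at $b$, the lemma gives the lower bound. For a point $x$ on such a path, apply the lemma with $w_+$ before $x$ and with $w_-$ after $x$. By~\eqref{eq:c3}, $x\in O$. Finally, every point of $\cT$ lies on such a path.
\end{proof}

\begin{remark}\label{rem:finite}
Suppose that $O$ is a finite union of rational open boxes, that $a,b$ can be enclosed to any precision, and that we have a convergent interval extension of $f$. Conditions~\eqref{eq:barrier} and~\eqref{eq:cert} are strict inequalities on compact sets. When they hold, a fine enough subdivision verifies them, using no derivative of $f$. The number $\bar S$ and the times and inner vertices of $\bar\phi$ can be taken rational. An exhaustive search therefore finds a certificate whenever one exists.
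\end{remark}

\section{Completeness of the validation}\label{sec:complete}

\subsection{Framework}

Let $\cR$ be the closure of the union of all compact minimal invariant sets of $\Phi_t$. The condition that we need on the recurrent dynamics is
\begin{itemize}
\item[(A2)] $v(\cR)$ has Lebesgue measure zero for every subsolution $v$.
\end{itemize}
Following~\cite{FW}, two points are in the same \emph{class} if $U(x,y)=U(y,x)=0$. Cases (ii)--(iv) below adapt the arguments of~\cite{FFR}.

\begin{lemma}\label{lem:sard}
Condition (A2) holds in each of the following cases:
(i) $\cR$ meets at most countably many classes;
(ii) $n\le2$;
(iii) $f=-\nabla V$ with $V\in C^n$;
(iv) $n=3$ and $f\in C^2$.
\end{lemma}
\begin{proof}
A subsolution $v$ is constant on each class, which proves (i).

Since $v$ is monotone along orbits, it is constant on each compact minimal set. By continuity it is constant along the orbits in $\cR$. Let $x\in\cR$ and $y$ lie in a fixed ball, and fix a small $\tau>0$. The path $\Phi_t(x)+(1-|t|/\tau)(y-x)$, $|t|\le\tau$, goes from $\Phi_{-\tau}(x)$ through $y$ to $\Phi_\tau(x)$. Its action is at most $M|x-y|^2$. Hence
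\begin{equation}\label{eq:quad}
|v(y)-v(x)|\le M|x-y|^2 .
\end{equation}
Lemma~\ref{lem:ferry} now gives (ii).

Next let $n\ge2$ and $f\in C^{n-1}$. Apply Lemma~\ref{lem:morse} to $Z=\{f=0\}$ with $r=n-1$. Two points $x,y\in Z_i$ are joined in $B_i$ by a curve of length $O(|x-y|)$. So~\eqref{eq:length} gives $|v(x)-v(y)|\le M_i'|x-y|^n$, and $v(Z)$ is null by Lemma~\ref{lem:ferry}. For a gradient flow $\cR=Z$, which proves (iii).

For (iv), cover $\cR\setminus Z$ by countably many flow boxes. In each of them, every value of $v$ on $\cR$ is attained on the intersection of $\cR$ with a flat two-dimensional section. These values form a null set by~\eqref{eq:quad} and Lemma~\ref{lem:ferry}.
\end{proof}

\subsection{The approximation needed for the validation}

\begin{proposition}\label{prop:approx}
Let $v$ be a bounded subsolution such that $\{v<\sup v\}$ is bounded and $v(\cR)$ is null. On any rational box $\cD$, the function $v-\min v$ is a uniform limit of barrier functions.
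\end{proposition}
\begin{proof}
Let $K$ be the closure of $\{v<\max v\}$. The set $F=v(\cR\cap K)\cup\{\max v\}$ is compact and null. Given $\epsilon>0$, choose a finite union $J$ of rational compact intervals in $[\min v,\max v]\setminus F$ that omits length less than $\epsilon$. Choose $\rho\in(0,\epsilon)$ with $\operatorname{dist}(J,F)>4\rho$. The set $E=\{x:\operatorname{dist}(v(x),J)\le4\rho\}$ is a compact subset of $\{v<\max v\}$.

The forward orbit of $x\in E$ stays in $K$, and its $\omega$-limit set contains a minimal set. Thus $v(\Phi_t(x))$ decreases to an element of $F$, whereas $v(x)\notin F$. By monotonicity and compactness, there are $T,\kappa>0$ such that $v\circ\Phi_T\le v-\kappa$ on $E$.

The function $g=\int_0^Tv\circ\Phi_t\dd t$ is Lipschitz on $E$. Extend it from $E$ to a bounded Lipschitz function on $\R^n$. Almost everywhere in the interior of $E$ we have
\[
\langle f,\nabla g\rangle=v\circ\Phi_T-v\le-\kappa .
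\]
Hence $H(x,\alpha\nabla g)\le-\alpha\kappa/2$ there, for a small fixed $\alpha>0$. Put $v_\eta=(1-\eta)v+\eta\alpha g$. By convexity of $H$ in $p$,
\[
H(x,\nabla v_\eta)\le-\eta\alpha\kappa/2\qquad\text{a.e.\ in the interior of }E.
\]
Fix $\eta>0$ so small that $|v_\eta-v|<\rho$. The compact set $E_0=\{\operatorname{dist}(v,J)\le3\rho\}$ lies in the interior of $E$. By Jensen's inequality and the continuity of $f$, a fine mollification of $v_\eta$ has $H<0$ on $E_0$. Approximate it in $C^1(\cD)$ by a rational polynomial $u$, keeping $|u-v|<3\rho$ on $\cD$ and $H(x,\nabla u)<0$ on $E_0\cap\cD$.

If $x\in\cD$ and $u(x)\in J$, then $x\in E_0$. So $\theta_J\circ u$ is a barrier function. It differs from $v-\min v$ by at most $3\rho+\epsilon<4\epsilon$.
\end{proof}

\subsection{Summary}

\begin{theorem}\label{th:complete}
Assume (A1) and (A2). For every open set $O\supset\cT$ and every $\epsilon>0$, there is a certificate for $O$ with gap less than $\epsilon$.
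\end{theorem}
\begin{proof}
Let $U_0=U(a,b)$. By (A1) there are a box $\cD$ and $\eta>0$ such that $U(a,\cdot)\ge U_0+2\eta$ outside the interior of $\cD$. Put
\[
v_+=\min\{U(a,\cdot),\,U_0+2\eta\},\qquad v_-=\max\{U_0-U(\cdot,b),\,v_+-\eta\}.
\]
Both are bounded subsolutions, equal to their maxima outside $\cD$. We have $v_+(a)=0$ and $v_\pm(b)=U_0$. Also $v_-\le v_+$, with equality exactly on $\cT$.

With $v_\pm$ in place of $w_\pm$, the left sides of~\eqref{eq:c2} and~\eqref{eq:c3} therefore exceed $U_0$ by a fixed positive amount. Take $\bar S$ slightly above $U_0$, and approximate $v_\pm$, up to constants, by Proposition~\ref{prop:approx}. A piecewise affine interpolant of a nearly minimizing path satisfies~\eqref{eq:c1}.
\end{proof}

One would like to drop (A2). The next theorem describes what happens without it. Write $U_g^{\cD}$ for the quasipotential of the drift $g$, with paths confined to $\cD$.

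\begin{theorem}\label{th:optimal}
For every locally Lipschitz $f$, every rational box $\cD$ and all $a,b\in\cD$,
\begin{equation}\label{eq:dual}
\sup_w\big(w(b)-w(a)\big)=\lim_{\delta\to0}\ \inf\Big\{U^{\cD}_g(a,b):g\in C^\infty,\ \max_{\cD}|g-f|\le\delta\Big\},
\end{equation}
where $w$ ranges over the barrier functions on $\cD$.
\end{theorem}
\begin{proof}
Condition~\eqref{eq:barrier} persists under uniformly small changes of $f$. This gives ``$\le$''.

For the converse, fix $\delta>0$. Let $v(x)$ be the infimum of $\frac12\int(|\phi'-f(\phi)|-\delta)_+^2\dd t$ over paths in $\cD$ from $a$ to $x$. Then $v$ is Lipschitz. At an interior point where $p=\nabla v(x)\ne0$, testing with the velocity $f(x)+(|p|+\delta)p/|p|$ gives $H(x,p)+\delta|p|\le0$.

Compose $v$ with a slight contraction towards the centre of $\cD$, and mollify. We obtain a function $u$, smooth near $\cD$ and arbitrarily close to $v$. The set $\{p:H(x,p)+\delta|p|/2\le0\}$ is convex. It contains $0$ and the gradients of $v$ at all points sufficiently near $x$, uniformly in $x$. So it contains $\nabla u(x)$. Hence $H(x,\nabla u)<0$ except at critical points of $u$. By Sard's theorem, the critical values of $u$ on $\cD$ form a compact null set. Choose $J$ to avoid them and to fill almost all of $u(\cD)$, and approximate $u$ in $C^1$ by a rational polynomial. This shows that the left side of~\eqref{eq:dual} is at least $v(b)$.

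Now take a piecewise affine path $\phi$ that nearly attains $v(b)$. Erasing loops does not raise its cost, so we may assume that it is injective. On its image, let $e(\phi(t))$ be the projection of $\phi'(t)-f(\phi(t))$ onto the closed ball of radius $\delta$. Modify $e$ very near the vertices to make it continuous, and extend it continuously to $\R^n$, keeping $|e|\le\delta$. A smooth approximation $g$ of $f+e$ satisfies $|g-f|\le2\delta$ on $\cD$, and the $g$-action of $\phi$ is arbitrarily close to $v(b)$. So the infimum in~\eqref{eq:dual}, taken with $2\delta$, is at most $v(b)$. Let $\delta\to0$.
\end{proof}

\begin{remark}\label{rem:whitney}
Finitely many open enclosures of the values of $f$ on compact boxes remain valid for all $g$ near $f$. By~\eqref{eq:dual}, no method that uses only such information can certify a better lower bound than barrier functions do.

The two sides of~\eqref{eq:dual} can be smaller than $U(a,b)$. For $n\ge3$, Whitney~\cite{Whi} constructed $V\in C^{n-1}(\R^n)$ with an arc of critical points from $a$ to $b$ and $V(b)>V(a)$. We can change $V$ far away so that (A1) holds for $f=-\nabla V$. Then $U(a,b)>0$ by~\eqref{eq:reverse}. On the arc $H\ge0$, so every barrier function on a box containing it is constant there. Thus Theorem~\ref{th:complete} is false without (A2). Moreover, the smoothness in Lemma~\ref{lem:sard}(iii) and (iv) cannot be lowered by one when $n\ge3$.
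\end{remark}

\section{Validation of exact minimality}\label{sec:chain}

\subsection{Framework}

Let $f=-\nabla V$ with $V\in C^\infty$. A \emph{chain} $\Gamma$ consists of distinct nondegenerate minima $m_0,\dots,m_N$, distinct nondegenerate saddles $s_1,\dots,s_N$ of index one, and the two unstable orbits of each $s_i$, which converge to $m_{i-1}$ and $m_i$. This is the object validated in~\cite{BK}. It is a simple arc from $a=m_0$ to $b=m_N$. Put
\[
S_\Gamma=2\sum_{i=1}^N\big(V(s_i)-V(m_{i-1})\big).
\]
Moving with the flow costs nothing. By~\eqref{eq:reverse} and the continuity of $U$,
\begin{equation}\label{eq:upper}
U(a,b)\le U(a,x)+U(x,b)\le S_\Gamma\qquad\text{for all }x\in\Gamma .
\end{equation}
We also need the implication
\begin{equation}\label{eq:stable}
U(s_i,z)=0\quad\Longrightarrow\quad z\in\Gamma .
\end{equation}
By~\cite[Section~3]{VL}, $\Gamma$ is asymptotically stable: given $\rho>0$, there are $\rho'\in(0,\rho)$ and $T>0$ such that orbits starting within $\rho'$ of $\Gamma$ stay within $\rho$, and are within $\rho'/2$ at time $T$. By Gronwall's inequality, a path of sufficiently small action follows such an orbit to within $\rho'/2$ for time $T$. By induction, if it starts on $\Gamma$ it stays within $2\rho$ of $\Gamma$. This proves~\eqref{eq:stable}.

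\subsection{The lower bound at an intermediate minimum}

The difficulty is to charge the full climb from $m_i$ to $s_{i+1}$ to a path that never descends to $m_i$. We do this by minimizing $V$ over translates of a cone.

Let $\cK$ be a closed convex cone, with dual $\cK^*=\{p:\langle p,k\rangle\ge0\text{ for all }k\in\cK\}$. Let $W$ be a bounded open set with $V<c$ in $W$ and $V=c$ on $\partial W$. Let $\tilde V$ equal $V$ in $W$ and $c$ elsewhere, and put
\begin{equation}\label{eq:well}
w(z)=\min_{k\in\cK}\tilde V(z+k).
\end{equation}
Both $\tilde V$ and $w$ are Lipschitz. We call $w$ a \emph{well function} on a compact set $E$ if the following holds.
\begin{itemize}
\item[(K)] Let $z\in E$ and $z'\in W$, with $z'-z\in\cK\setminus\{0\}$. If $P=\nabla V(z')$ belongs to $\cK^*\setminus\{0\}$ and $\langle P,z'-z\rangle=0$, then $\langle P,\nabla V(z)-\nabla V(z')\rangle>0$.
\end{itemize}
This is the strict Kamke condition of monotone dynamics~\cite{Smi}, imposed only on special pairs of points.

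\begin{lemma}\label{lem:well}
Let $w$ be a well function on $E$.
\begin{itemize}
\item[(i)] The defect $S(\phi)-2[w]_\phi$ is nonnegative for every path $\phi$ in $E$.
\item[(ii)] Let $c_0<c_1$, and let $\phi_j$ be paths in $E$ from $\{w\le c_0\}$ to $\{w\ge c_1\}$ whose defects tend to zero. Then $\limsup_j\min_t V(\phi_j(t))\le c_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z\in E$ with $w(z)<c$, let $k$ be a minimizer in~\eqref{eq:well}, and put $P=\nabla V(z+k)$. Then $z+k\in W$. Minimality gives $P\in\cK^*$ and $\langle P,k\rangle=0$. By (K),
\begin{equation}\label{eq:strict}
H(z,2P)=-2\langle P,\nabla V(z)-P\rangle\le0,\qquad\text{strictly if }k\ne0\text{ and }P\ne0 .
\end{equation}
Moreover $w\le V(\cdot+k)$ near $z$, with equality at $z$.

Consider a time at which $\phi$ and $w\circ\phi$ are differentiable. If $w(\phi)<c$, the last observation gives $(w\circ\phi)'=\langle P,\phi'\rangle$. If $w(\phi)=c$, then $(w\circ\phi)'=0$. So (i) follows from~\eqref{eq:fenchel} and~\eqref{eq:strict}.

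For (ii), let $r\in(c_0,c_1)$ be a regular value of $V$. Choose a point $y_j$ on $\phi_j$ with $w(y_j)=r$. Let $y$ be the limit of a subsequence, and let $k$ be a minimizer in~\eqref{eq:well} for $y$. Then $\nabla V(y+k)\ne0$. Suppose that $k\ne0$, and put $g=V(\cdot+k)$. By~\eqref{eq:strict}, on a small closed ball around $y$ we have $H(\cdot,2\nabla g)\le-\kappa<0$, $w\le g$ and $w<c_1$.

Let $\psi_j$ be the part of $\phi_j$ from $y_j$ to its next exit from this ball. Since $g(y_j)-w(y_j)\to0$, identity~\eqref{eq:fenchel} gives
\begin{align*}
S(\psi_j)-2[w]_{\psi_j}&\ge S(\psi_j)-2[g]_{\psi_j}-o(1)\\
&\ge\int\big(\kappa+\tfrac12|\psi_j'+\nabla V-2\nabla g|^2\big)\dd t-o(1).
\end{align*}
The integrand is at least $\kappa'|\psi_j'|$ for some $\kappa'>0$, and the length of $\psi_j$ is bounded from below. Defects are additive and nonnegative, so this contradicts the hypothesis. Thus $k=0$ and $V(y)=r$. Hence $V(y_j)\to r$. By Sard's theorem, $r$ can be taken arbitrarily close to $c_0$.
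\end{proof}

\begin{proposition}\label{prop:criterion}
For $1\le i\le N$, let $\Sigma_i$ be a compact set on which $s_i$ is the only minimizer of $V$. For $1\le i<N$, let $w_i$ be a well function on $E_i$, and let $c_i>V(m_i)$. Call a path from $a$ to $b$ \emph{marked} if it has times
\[
\tau_1\le\sigma_1\le\sigma_1'\le\tau_2\le\dots\le\sigma'_{N-1}\le\tau_N
\]
such that $\phi(\tau_i)\in\Sigma_i$, $\phi([\sigma_i,\sigma_i'])\subset E_i$, and
\[
w_i(\phi(\sigma_i))\le V(m_i),\qquad
w_i(\phi(\sigma_i'))\ge\min\{V(\phi(\sigma_i')),V(s_{i+1})\}\ge c_i .
\]
Every marked path has action at least $S_\Gamma$. If, for some $\eta>0$, all paths from $a$ to $b$ with action below $U(a,b)+\eta$ are marked, then $U(a,b)=S_\Gamma$ and $\cT=\Gamma$.
\end{proposition}
\begin{proof}
By~\eqref{eq:reverse}, the action before $\tau_1$ is at least $2(V(s_1)-V(m_0))$. Likewise, the action on $[\sigma_i',\tau_{i+1}]$ is at least $2(V(s_{i+1})-V(\phi(\sigma_i')))_+$. The action on $[\sigma_i,\tau_{i+1}]$ is therefore at least $2(V(s_{i+1})-V(m_i))$ plus the defect on $[\sigma_i,\sigma_i']$. This proves the first claim. Under the second hypothesis, \eqref{eq:upper} then gives $U(a,b)=S_\Gamma$ and $\Gamma\subset\cT$.

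Let $z\in\cT$, and take a minimizing sequence through $z$; we omit its index. All defects tend to zero. By Lemma~\ref{lem:well}(ii) there are times $t_i\in[\sigma_i,\sigma_i']$ with $V(\phi(t_i))\le V(m_i)+o(1)$. Let $t_0$ and $t_N$ be the initial and final times. Let $\psi_i^-$ be the reversal of $\phi|_{[t_{i-1},\tau_i]}$, and let $\psi_i^+=\phi|_{[\tau_i,t_i]}$. By~\eqref{eq:reverse},
\[
S(\phi)\ge S_\Gamma-o(1)+\sum_{i=1}^N\Big(2\big(V(\phi(\tau_i))-V(s_i)\big)+S(\psi_i^-)+S(\psi_i^+)\Big).
\]
Hence $\phi(\tau_i)\to s_i$ and $S(\psi_i^\pm)\to0$. The paths $\psi_i^\pm$ start at $\phi(\tau_i)$, and one of them contains $z$. So $U(s_i,z)=0$ for some $i$, and $z\in\Gamma$ by~\eqref{eq:stable}.
\end{proof}

\subsection{Conditions that can be checked in a tube}

Let $O=O_0\cup\dots\cup O_{4N-2}$, where each $O_j$ is a finite union of bounded open boxes, with closure $F_j$. Assume that $a\in O_0$, $b\in O_{4N-2}$, and $F_i\cap F_j=\emptyset$ when $|i-j|\ge2$. Assign the odd indices, in order, to $s_1,m_1,s_2,\dots,s_N$, and put $F_j^\pm=F_j\cap F_{j\pm1}$.

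We call $O$ an \emph{admissible tube} if, for each odd $j$, there are a unit vector $e$ and a closed ball $B_j$, containing $F_j$ and the assigned critical point, with the following properties.
\begin{itemize}
\item At a saddle $s$: $\D^2V$ is positive definite on $e^\perp$ throughout $B_j$, and $\pm\langle x-s,e\rangle>0$ on $F_j^\pm$.
\item At a minimum $m$: throughout $B_j$, $\D^2V$ is positive definite and
\begin{equation}\label{eq:gap}
\langle e,\D^2V e\rangle<\langle\omega,\D^2V\omega\rangle\qquad\text{for all unit vectors }\omega\perp e .
\end{equation}
Also $\max_{F_j}V<\min_{\partial B_j}V$. Finally, with $\cK=\{k:\langle k,e\rangle\ge|k|/\sqrt2\}$, we have $m-x\in\operatorname{int}\cK$ on $F_j^-$ and $\nabla V(x)\in\operatorname{int}\cK$ on $F_j^+$.
\end{itemize}
These are strict inequalities on compact sets. They can be verified from interval values of $V$, $\nabla V$ and $\D^2V$, together with enclosures of the critical points.

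\begin{lemma}\label{lem:tube}
For an admissible tube $O$, the data of Proposition~\ref{prop:criterion} can be chosen so that every path from $a$ to $b$ in $O$ is marked.
\end{lemma}
\begin{proof}
For odd $j$, consider the first visit of the path to $F_{j+1}$ and its last earlier visit to $F_{j-1}$. Between these times the path crosses $F_j$ from $F_j^-$ to $F_j^+$. The crossings occur in the order of $j$. At a saddle, the crossing meets $\Sigma=B_j\cap(s+e^\perp)$, on which $V$ is strictly convex with minimizer $s$.

At a minimum, choose $c$ strictly between $\max_{F_j}V$ and $\min_{\partial B_j}V$. Put $W=B_j\cap\{V<c\}$ and $E=F_j$. Since $\cK^*=\cK$, the vectors in (K) have the form $k=z'-z=|k|(e+\omega)/\sqrt2$ and $P=|P|(e-\omega)/\sqrt2$, with a unit vector $\omega\perp e$. Let $Q$ be the mean of $\D^2V$ over $[z,z']$. By~\eqref{eq:gap},
\[
\langle P,\nabla V(z)-\nabla V(z')\rangle=-\langle P,Qk\rangle=\tfrac12|P||k|\big(\langle\omega,Q\omega\rangle-\langle e,Qe\rangle\big)>0 .
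\]
So $w$ is a well function. On $F_j^-$ we have $w\le V(m)$. On $F_j^+$, convexity and $\nabla V\in\cK^*$ give $w=V$. This set is compact and does not contain $m$, which provides the constant $c_i$.
\end{proof}

\subsection{Summary}

Call a chain \emph{regular} if, at each intermediate minimum, the smallest eigenvalue of $\D^2V$ is simple and both orbits arrive tangent to its eigenline. This is the generic behaviour. The condition is empty when $N=1$.

\begin{theorem}\label{th:chain}
Let $\Gamma$ be a regular chain.
\begin{itemize}
\item[(a)] Suppose that at some intermediate minimum the two orbits arrive from the same side. Then every neighbourhood of $\Gamma$ contains a path from $a$ to $b$ with action less than $S_\Gamma$.
\item[(b)] Otherwise $\Gamma$ lies in an admissible tube $O$, and all paths from $a$ to $b$ in $O$ have action at least $S_\Gamma$. Under (A1), $\Gamma$ is the unique MAP if and only if there is a certificate for $O$. In that case $U(a,b)=S_\Gamma$.
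\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $m$ be this minimum, $\lambda$ the smallest eigenvalue, and $e$ the common limit of $(x-m)/|x-m|$ along the two orbits. On both orbits, the point with $V=V(m)+h$ is $m+\sqrt{2h/\lambda}\,e+o(\sqrt h)$. On the segment between these two points $|\nabla V|=O(\sqrt h)$. By~\eqref{eq:length}, crossing the segment costs $o(h)$. It saves $2h$ on the next ascent, which proves (a) for small $h$.

(b) At a saddle, let $e$ be the unstable eigenvector. At an intermediate minimum, let $e$ be the eigenvector of the smallest eigenvalue. Orient each along $\Gamma$. The Hessian conditions hold on small balls. At a minimum, $(m-x)/|m-x|\to e$ along the incoming orbit, and $\nabla V/|\nabla V|\to e$ along the outgoing one. Cut $\Gamma$ into arcs numbered $0,\dots,4N-2$, the odd ones being short arcs around the inner critical points. The remaining conditions hold on these arcs and at their endpoints. They persist for thin neighbourhoods $O_j$ of the arcs.

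The lower bound now follows from Lemma~\ref{lem:tube} and Proposition~\ref{prop:criterion}. If there is a certificate for $O$, Theorem~\ref{th:valid} shows that all nearly minimizing paths are marked. So $\cT=\Gamma$ and $U(a,b)=S_\Gamma$. Conversely, if $\cT=\Gamma$, a certificate exists by Lemma~\ref{lem:sard}(iii) and Theorem~\ref{th:complete}.
\end{proof}

\begin{remark}
Case (a) occurs. Start from $x^2/2+y^2$, and create a cancelling pair of a minimum and a saddle in a tiny disc around each of the points $(1,\pm1)$. The orbits leaving the two discs both reach the origin tangent to the positive $x$-axis.
\end{remark}

\section{Conclusions}\label{sec:concl}

\subsection{Results for the M\"uller--Brown potential}

We use the affine functions
\[
\xi=x+y,\qquad \zeta=x-y+2,\qquad \mu=2x-10y+\tfrac32,\qquad \nu=1-x-2y .
\]
With the standard parameters, the potential is $V=D-A-B-C$, where
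\begin{align*}
A&=200e^{-(x-1)^2-10y^2},& B&=100e^{-x^2-10(y-1/2)^2},\\
C&=170e^{-(\xi-1)^2/2-6\zeta^2},& D&=15e^{\xi^2/2+\zeta^2/5}.
\end{align*}
In~\cite[Section~6.1]{BK} it is proved that there is a chain $\Gamma$ through the following five points, which are enclosed there to about $10^{-15}$. (The first coordinate of $m_0$ is printed there without its sign.)
\[
\begin{array}{c|rrrrr}
 &m_0&s_1&m_1&s_2&m_2\\\hline
x&-0.558224&-0.822002&-0.050011&0.212487&0.623499\\
y&1.441726&0.624313&0.466694&0.292988&0.028038\\
V&-146.700&-40.665&-80.768&-72.249&-108.167
\end{array}
\]

\begin{theorem}\label{th:MB}
For the M\"uller--Brown potential, $\Gamma$ is the unique minimum action path from $m_0$ to $m_2$ among all paths in $\R^2$, and
\[
U(m_0,m_2)=2\big(V(s_1)-V(m_0)+V(s_2)-V(m_1)\big)\approx229.107 .
\]
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:criterion} with one large well function. Let $\zeta_1=\zeta(s_1)\approx0.55369$ and $\mu_2=\mu(s_2)\approx-1.0049$. Define the compact sets
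\[
E=\{V\le-32,\ \zeta\ge\zeta_1\},\qquad L=\{V\le V(s_2),\ \zeta\ge\zeta_1,\ \mu\le\mu_2\}.
\]

\emph{Step 0: identities.} Put $G=A+B$ and $q=x+10y-5=5.5\xi-4.5\zeta+4$. Expanding the squares gives
\begin{gather}
B=100e^{-(q^2+10(\zeta-3/2)^2)/11},\qquad A=200e^{-((q+4)^2+10(\zeta-3)^2)/11},\label{eq:AB}\\
A=2e^\mu B,\qquad G=G_0(\mu)e^{-5\nu^2/7},\qquad G_0(\mu)=100(1+2e^\mu)e^{-(\mu+7/2)^2/14},\notag\\
x=\tfrac12+\tfrac{\mu-5\nu}7,\qquad \xi=\tfrac34+\tfrac{\mu-12\nu}{14},\qquad \zeta=\tfrac94+\tfrac{3\mu-8\nu}{14}.\label{eq:coord}
\end{gather}
Minimizing over $y$ gives $D\ge15e^{4(1+x)^2/7}$. On $\{\zeta\ge\zeta_1\}$ we have $C<27.1e^{-(\xi-1)^2/2}$ and $D>15.9$.

Let $\alpha=A/G$ and $h=7G_0'/G_0=7\alpha-\mu-\frac72$; both depend only on $\mu$. On $\mu\le-1$ the function $h$ is convex. Its minimum there, attained where $7\alpha(1-\alpha)=1$, exceeds $-0.032$. Also $h>0$ for $\mu\le-\frac72$. Since $G_0(-1)<111.1$ and $G_0(-5)<87$, it follows that
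\begin{equation}\label{eq:G0}
G_0<113\ \text{ for }\mu\le-1,\qquad G_0<87\ \text{ for }\mu\le-5 .
\end{equation}

\emph{Step 1: the line $\zeta=\zeta_1$.} Here $B<44.4e^{-q^2/11}$ and $A<0.9e^{-(q+4)^2/11}$. Therefore
\begin{equation}\label{eq:line}
V>-12.1-44.4e^{-q^2/11}.
\end{equation}
For $q^2\ge5.5$ this exceeds $-40>V(s_1)$. Along the line,
\[
V_{\xi\xi}=(5.5-q^2)B+(5.5-(q+4)^2)A+(1-(\xi-1)^2)C+(1+\xi^2)D .
\]
For $q^2\le5.5$ this is at least $-(0.9\cdot11+27.1\cdot2)e^{-3/2}+15.9>0$. So $s_1$ is the only minimizer of $V$ on the line.

On $\Sigma_1=E\cap\{\zeta=\zeta_1\}$, inequality~\eqref{eq:line} gives $|q|<3$. We have $11x=q+10(\zeta-\frac32)$ and $11(\mu+\frac72)=-8q+30(\zeta-\frac32)$. Hence
\begin{equation}\label{eq:entry}
x<-0.58<x(m_1)\quad\text{and}\quad\mu<-3.8<\mu(m_1)\qquad\text{on }\Sigma_1 .
\end{equation}

\emph{Step 2: bounds on $L$.} By~\eqref{eq:AB},
\[
-V\le100e^{-10(\zeta-3/2)^2/11}+200e^{-10(\zeta-3)^2/11}+170e^{-6\zeta^2}-15e^{\zeta^2/5}.
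\]
Each term is monotone on $[0.55,1]$. Evaluating each at its worst endpoint on $[0.55,0.7]$, $[0.7,0.9]$ and $[0.9,1]$ gives the bounds $69.3$, $68.2$ and $68.7$. So $\zeta>1$ on $L$, and there $C\le\zeta C<0.43$ and $D>18.3$.

On $L$ we have $G\ge72.24+D-C$. With~\eqref{eq:G0}, \eqref{eq:coord} and the lower bound on $D$ in terms of $x$, this gives in turn
\begin{equation}\label{eq:L}
\begin{gathered}
G>90,\qquad D<41.2,\qquad \mu>-5,\qquad|\nu|<0.57,\\
\xi>-0.1,\qquad -0.63<x<\tfrac13\qquad\text{on }L .
\end{gathered}
\end{equation}
At fixed $\mu$,
\[
-7V_\nu=5V_x+V_y=-10\nu G+(48\zeta+6\xi-6)C+(6\xi+1.6\zeta)D .
\]
Suppose this vanishes at a point of $L$. Both brackets are positive there, so $\nu>0$. Then $\xi<0.68$ and $\zeta<2.04$ by~\eqref{eq:coord}, and $900\nu<48\cdot0.43+7.35\cdot41.2<324$. Thus
\begin{equation}\label{eq:base}
0<\nu<0.36\qquad\text{at every point of $L$ where }V_\nu=0 .
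\end{equation}

\emph{Step 3: the line $\mu=\mu_2$.} A minimizer of $V$ on the half-line $\{\mu=\mu_2,\ \zeta\ge\zeta_1\}$ belongs to $L$. It is not the endpoint, so it satisfies~\eqref{eq:base}. On the segment $0\le\nu\le0.36$ we have $G>100$, $C<10^{-6}$ and $D_{\nu\nu}>0$. Hence
\[
V_{\nu\nu}\ge\tfrac{10}7\big(1-\tfrac{10}7\nu^2\big)G-200C>0 .
\]
The critical point $s_2$ lies on this segment, so it is the only minimizer. Put $\Sigma_2=E\cap\{\mu=\mu_2\}$.

By Steps 1 and 3, the open set $W=\{V<V(s_2),\ \zeta>\zeta_1,\ \mu<\mu_2\}\subset L$ has $V=V(s_2)$ on its boundary. It contains $m_1$. Let $\cK$ be the cone of directions along which neither $x$ nor $\mu$ decreases. Its edges are spanned by $(5,1)$ and $(0,-1)$. In (K), the vector $z'-z$ must lie on one of these edges, and $P$ is then a positive multiple of $(1,-5)$ or $(1,0)$, respectively. We check the two cases.

\emph{Step 4: the edge $(5,1)$.} Here $z$ and $z'$ have the same $\mu\in(-5,-1)$. The point $z'$ satisfies~\eqref{eq:base}, and $\nu(z)>\nu(z')$. We must show that $R(z)>R(z')$, where
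\[
R=7(V_x-5V_y)=(90\nu-52h)G+7(72\zeta+4-4\xi)C+7(2.4\zeta-4\xi)D .
\]
If $\nu(z)\ge1.3$, then at $z$ we would have $\xi<-0.43$, $C<10$ and $G<34$, contradicting $V(z)\le-32$. So the segment $[z',z]$ satisfies $0<\nu<1.3$. On it, $|\xi|<0.73$, $0.55<\zeta<2.04$ and $D<45.1$.

The $\nu$-derivative of the second term of $R$ is
\[
\big((72\zeta+4-4\xi)(48\zeta+6\xi-6)-264\big)C>(39\cdot16-264)C>0 .
\]
For the third term, maximizing the product below over $\xi$ shows that the derivative is
\[
\big(14.4-(2.4\zeta-4\xi)(6\xi+1.6\zeta)\big)D\ge(14.4-4.51\zeta^2)D>-200 .
\]
Put $\psi(\nu)=(90\nu+1.7)e^{-5\nu^2/7}$. Since $52h+1.7>0$, the first term of $R$ is $G_0\psi$ plus an increasing function of $\nu$. Here $G_0>90$ by~\eqref{eq:L}.

On $[0,0.5]$ we have $\psi'>47$, so $R$ increases there. On $[0.5,1.3]$, log-concavity gives $\psi\ge\min\{\psi(0.5),\psi(1.3)\}>35.4$, whereas $\psi(\nu(z'))<\psi(0.36)<31.1$. So for $\nu(z)\ge0.5$,
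\[
R(z)-R(z')>90\cdot4.3-200\cdot1.3>0 .
\]

\emph{Step 5: the edge $(0,-1)$.} Here $z'=(x,y')$, the point $z$ lies vertically above $z'$, and $V_y(z')=0$. We must show that $V_x(z)>V_x(z')$. We have
\begin{align*}
V_x&=2xB-2(1-x)A+(12\zeta+\xi-1)C+(\xi+0.4\zeta)D,\\
V_y&=20yA-(10-20y)B-(12\zeta+1-\xi)C-(0.8-0.6x-1.4y)D,\\
V_{xy}&=40x(\tfrac12-y)B+40(1-x)yA\\
&\qquad+(144\zeta^2-(\xi-1)^2-11)C+(0.6+\xi^2-0.16\zeta^2)D .
\end{align*}
On $[z',z]$ we have $\zeta>0.55$ and $-0.1<\xi<2.2$, so the coefficient of $C$ in $V_{xy}$ is positive. Also $\mu<-1$, that is, $y>0.25+0.2x$. Hence $\zeta<1.75+0.8x$ and $\xi>0.25+1.2x$. The coefficient of $D$ is therefore at least $0.11$ for $x\le0$, and at least $0.17$ for $x>0$.

\emph{Case $x\le0$.} Clearly $V_{xy}>0$ where $y\ge\frac12$. If $y'<\frac12$, then $V_y(z')=0$ shows that the ratio $yA/((\frac12-y)B)$ exceeds $1$ at $y'$. Its logarithmic derivative is $1/y+1/(\frac12-y)-10\ge-2$, and $y'>0.12$. So on $[y',\frac12)$ the ratio exceeds $e^{-0.76}>0.46>|x|/(1-x)$. Thus $V_{xy}>0$ on the whole segment.

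\emph{Case $0<x<\frac13$.} We first show that $y'<0.48$. Otherwise $V_y(z')=0$ and Step 2 would give, at $z'$,
\[
20y-10+10\alpha\le(13\cdot0.43+0.128\cdot41.2)/90<0.13 .
\]
The left side increases with $x$. For $y\ge0.48$ it also increases with $y$, since $\alpha<0.2$ there. At $(0,0.48)$ it exceeds $0.28$, which is a contradiction.

Now $V_{xy}>0$ where $y\le\frac12$. It therefore suffices to prove $V_x(x,y)>V_x(x,0.48)$ for $z=(x,y)$ with $y>\frac12$. We compare the four terms of $V_x$ between the heights $0.48$ and $y$. The $C$-term increases. For the $A$-term we use $(1-x)e^{-(1-x)^2}\ge e^{-1}$. For the $D$-term we use $0.6+\xi^2-0.16\zeta^2>0.46$ and $D>26.56+30x+32x^2$. These two terms together increase by at least
\[
g(y)=147\big(e^{-2.304}-e^{-10y^2}\big)+12.2(y-0.48).
\]
The function $g$ is concave and increasing, with $g(0.5)>0$ and $g(0.65)>14.5$. The $B$-term decreases by at most
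\[
\Lambda=2x\big(100e^{-x^2}-B(z)\big).
\]
If $y\le0.65$, then $\Lambda\le597(y-\frac12)^2<g(y)$. By concavity, the last inequality only has to be checked at $y=0.5$ and $y=0.65$.

If $y>0.65$, then $A(z)<1.88$. Moreover $\zeta(z)>1$, since otherwise $y>1$, $B(z)<8.3$ and $V(z)>-32$. So $C(z)<0.43$, and $V(z)\le-32$ gives $B(z)>56.2+30x+32x^2$. Since $100e^{-x^2}\le100-94x^2$,
\[
\Lambda<2x(43.8-30x-126x^2)<14.4<g(y).
\]
(The cubic has its maximum, about $14.32$, near $x=0.27$.) This completes the verification of (K).

\emph{Step 6: conclusion.} Consider a path from $m_0$ to $m_2$ with action below $S_\Gamma+0.2$. By~\eqref{eq:upper}, this includes all nearly minimizing paths. By~\eqref{eq:reverse}, along the path
\[
V<V(s_1)+V(s_2)-V(m_1)+0.1<-32 .
\]
Since $\zeta(m_0)<\zeta_1<\zeta(m_2)$, there is a last time $\tau_1=\sigma_1$ at which $\zeta=\zeta_1$. From then on the path stays in $E$. By~\eqref{eq:entry}, $m_1-\phi(\sigma_1)\in\cK$, so $w(\phi(\sigma_1))\le V(m_1)$.

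Since $\mu(\phi(\sigma_1))<\mu_2<\mu(m_2)$, the path meets $\Sigma_2$ at a later time $\sigma_1'=\tau_2$. The set $\phi(\sigma_1')+\cK$ misses $W$, so $w(\phi(\sigma_1'))=V(s_2)$. The path is therefore marked, with $c_1=V(s_2)$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{Possible generalizations}

For non-gradient drifts, \cite[Section~6.2]{BK} suggests validating heteroclinic orbits of Hamilton's equations
\[
x'=f(x)+p,\qquad p'=-\D f(x)^\top p .
\]
Our enclosure lifts to this system, and supplies the global step of that approach.

Assume (A1), $f\in C^2$ and $f(a)=f(b)=0$. For an initial point $(x,p)$ with $H(x,p)=0$ whose orbit exists on $[0,1]$, put $I=\frac12\int_0^1|p(t)|^2\dd t$. Let $\tilde\cT$ be the set of these points for which
\[
U(a,x)+I+U(x(1),b)=U(a,b).
\]
Given a certificate, let $\cZ$ be the set of these points for which $x([0,1])\subset\cD$ and
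\[
w_+(x)-w_+(a)+I+w_-(b)-w_-(x(1))\le\bar S .
\]
The set $\cZ$ is compact, and can be enclosed by rigorous integration over unit time.

\begin{proposition}
The set $\tilde\cT$ consists of complete orbits, projects onto $\cT$, and is contained in $\cZ$. Under (A2), for every open $\cN\supset\tilde\cT$ there is a certificate with $\cZ\subset\cN$.
\end{proposition}
\begin{proof}
Take a minimizing sequence passing at time $0$ through a given point of $\cT$, or containing on $[0,1]$ the orbit segment of a given point of $\tilde\cT$. Extend its paths by the constants $a$ and $b$. A subsequence converges weakly in $H^1_{\rm loc}(\R)$ to some $\phi$. By lower semicontinuity and the triangle inequality,
\[
U(a,\phi(t))+S(\phi|_{[t,t']})+U(\phi(t'),b)=U(a,b)\qquad\text{for all }t<t' .
\]
Each piece of $\phi$ minimizes the action with free duration, so $\phi$ is an extremal of energy zero. This proves the first two claims. The third follows from Lemma~\ref{lem:barrier} and Theorem~\ref{th:valid}.

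For the last claim, take certificates as in the proof of Theorem~\ref{th:complete}, with $\bar S\to U_0$ and $w_\pm\to v_\pm$ up to constants. Any limit point of the sets $\cZ$ satisfies $v_+(x)+I\le v_-(x(1))$. As $v_-\le U_0+\eta$, this forces $v_+(x)=U(a,x)$. Hence $v_+(x(1))\le U(a,x)+I\le v_-(x(1))$. So $v_-(x(1))=U_0-U(x(1),b)$, and the limit point lies in $\tilde\cT$. Compactness finishes the proof.
\end{proof}

Suppose now that a validated chain of Hamiltonian orbits projects onto a simple arc from $a$ to $b$, and that it contains all complete zero-energy orbits in a neighbourhood $\cN$. Then a certificate with $\cZ\subset\cN$ proves that this arc is the unique MAP. Exact minimality for non-gradient drifts is thus reduced to a local uniqueness statement, whose validation we do not treat here.

Two further questions remain. Theorem~\ref{th:chain} does not classify chains that are not regular, although Theorems~\ref{th:valid} and~\ref{th:complete} still enclose the minimizers in that case. Also, our completeness results guarantee termination but give no bound on the cost, and we have not implemented the general search. Subdividing a box is exponential in $n$, so high-dimensional examples will need additional structure.

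\end{document}
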